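\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,bm,enumitem}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\vE}{\bm{E}}
\newcommand{\vH}{\bm{H}}
\newcommand{\vU}{\bm{U}}
\newcommand{\vW}{\bm{W}}
\newcommand{\vF}{\bm{F}}
\newcommand{\vg}{\bm{g}}
\newcommand{\ve}{\bm{e}_1}
\newcommand{\vPhi}{\bm{\Phi}}
\newcommand{\vTh}{\bm{\Theta}}
\newcommand{\vga}{\bm{\gamma}}
\newcommand{\jmp}[1]{[\![#1]\!]}
\DeclareMathOperator{\curl}{\mathbf{curl}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

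\title[Sharp decay for Maxwell's equations with interface damping]
{Undamped modes and sharp decay rates for linear Maxwell's equations with interface damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Maxwell's equations in a perfectly conducting cuboid in which a conducting sheet separates two homogeneous media. D\"orner, Nicaise and Schnaubelt identified the decaying initial fields when there is no refraction and the position of the sheet is irrational. We remove both assumptions. We also determine, for all parameters, the uniform decay rate of classical solutions in the stable subspace, by matching upper and lower bounds in terms of an indefinite quadratic form in four integer variables. Without refraction, the norm decays at best like $t^{-1/2}$, and it does so precisely for rational and badly approximable positions. With refraction, the best possible rate is $t^{-1/4}$, and it is attained for rational data. For any two refracting media and almost every position of the sheet, the whole semigroup is strongly stable and the optimal decay exponent is $1/6$.
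\end{abstract}

\maketitle

\section{Introduction}

A thin conducting sheet inside a closed cavity absorbs electromagnetic energy only through the tangential electric field on the sheet. In this paper we determine which fields escape this absorption and how fast all the others decay, for the model of D\"orner, Nicaise and Schnaubelt \cite{DNS}.

Fix $\zeta\in(-1,1)$ and $G=(0,1)^2$. The sheet $F=\{\zeta\}\times G$ divides the cavity $Q=(-1,1)\times G$ into the chambers $Q_1=(-1,\zeta)\times G$ and $Q_2=(\zeta,1)\times G$. Permittivity and permeability take constant values $\epsilon_i,\mu_i>0$ on $Q_i$, and $\sigma>0$ is the conductivity of the sheet. The system reads
\begin{equation}\label{eq:PDE}
\begin{aligned}
\epsilon\,\partial_t\vE&=\curl\vH, & \mu\,\partial_t\vH&=-\curl\vE &&\text{in } Q_1\cup Q_2,\\
\jmp{\vE\times\ve}&=0, & \jmp{\vH\times\ve}&=-\sigma\vE_\parallel &&\text{on } F,
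\end{aligned}
\end{equation}
and the tangential part of $\vE$ vanishes on $\partial Q$. Here $\jmp{\cdot}$ is the trace from $Q_2$ minus the trace from $Q_1$, and $\vE_\parallel=\ve\times(\vE\times\ve)$. We put
\[
L_1=1+\zeta,\qquad L_2=1-\zeta,\qquad \nu_i=\epsilon_i\mu_i,
\]
and call the problem \emph{refracting} if $\nu_1\ne\nu_2$.

\subsection*{Physical relevance}
If the sheet were a perfect conductor, the chambers would be two independent resonators. Suppose that each carries a standing wave, with the same frequency and the same transverse profile. Then the amplitudes can be adjusted so that no current flows in the sheet, and the combined wave is not damped. If the two frequencies are merely close, the wave is weakly damped. The long-time behavior is therefore decided by near coincidences between two spectra, which is an arithmetic matter.

\subsection*{Literature review}
The closest work is \cite{DNS}. It proves that \eqref{eq:PDE} generates a contraction semigroup with compact resolvent, which splits into a unitary and a strongly stable part. Its Theorem~5.2 describes the stable part by two moment conditions, provided that $\nu_1=\nu_2$ and $\zeta\notin\mathbb{Q}$. It gives no rate of decay, and we know of no other work on rates for \eqref{eq:PDE}.

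For strings with a point damper, the dependence of the decay on Diophantine properties of the position or of the wave speeds is well known, see \cite{JTZ,AHT,RS}. The rational case is treated in \cite{NV}, and \cite{JTZ} also considers damping on an interior curve. Resolvent bounds are converted into decay rates in \cite{BD,BT,RSS}, and they are derived from Hautus-type inequalities in \cite{CPSST}. Small values of generic diagonal quadratic forms were studied by Bourgain \cite{Bou}, following \cite{BBRR}. For one-parameter families of ternary forms, he obtains the optimal exponent under the Lindel\"of hypothesis.

\subsection*{Contributions, challenges and methods}
We find the unitary part for all values of the parameters. On its complement we determine the decay rate of classical solutions up to constants, again for all parameters, and we evaluate this rate explicitly in the main cases.

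The separation into TE and TM fields follows \cite{CD,DNS}. However, we expand in the eigenmodes of the two chambers rather than in those of the whole cavity, so that refraction causes no additional difficulty. The estimates have to be uniform in the transverse wavenumber, including waves that graze the sheet. These turn out to be the slowest ones. Since the resolvent may grow very irregularly, we also need a version of the decay theorem of \cite{RSS} without the assumption of positive increase. Finally, the sharpness of the exponent $1/6$ is a statement about a one-parameter family of quadratic forms, which we prove unconditionally by a sieve argument.

\subsection*{Outline}
Section~\ref{sec:results} states the results. Section~\ref{sec:modes} analyzes the two chambers and identifies the undamped modes. The general decay estimate is shown in Section~\ref{sec:decay}, and the explicit rates in Section~\ref{sec:arith}.

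\subsection*{Basic function spaces \& Notation}
The state space $\cH$ consists of those $(\vE,\vH)\in L^2(Q)^6$ for which $\epsilon\vE$ is divergence-free in each chamber and $\mu\vH$ is divergence-free in $Q$ with zero normal trace. Its squared norm is $\int_Q\epsilon|\vE|^2+\mu|\vH|^2$. The Maxwell operator is $M(\vE,\vH)=(\epsilon^{-1}\curl\vH,-\mu^{-1}\curl\vE)$, where the curl of $\vH$ is taken in each chamber. Its domain consists of the $(\vE,\vH)\in\cH$ with $\vE\in\vH_0(\curl,Q)$, $\vH|_{Q_i}\in\vH(\curl,Q_i)$ and $\jmp{\vH\times\ve}=-\sigma\vE_\parallel\in L^2(F)^3$.

We take the following facts from \cite[Thm.~2.5, Prop.~5.1, Lem.~5.3--5.5 and 5.11]{DNS}. The operator $M$ generates a contraction semigroup, has compact resolvent and is invertible. Let $\cH_{\rm u}$ be the closed span of its eigenvectors with imaginary eigenvalues. These eigenvectors satisfy $\vE_\parallel=0$. The space $\cH_{\rm s}=\cH_{\rm u}^\perp$ reduces $M$ and consists exactly of the states whose trajectories tend to $0$. The part $M_{\rm s}$ of $M$ in $\cH_{\rm s}$ has no spectrum on $\ii\R$.

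We write $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. Unless stated otherwise, the constants $c,C>0$ and those implicit in $\lesssim$ and $\asymp$ depend only on $\epsilon_i,\mu_i,\sigma,\zeta$.

\section{Stability}\label{sec:results}

For $m=(m_2,m_3)$, let $\phi_m$ and $\psi_m$ be the $L^2(G)$-normalized multiples of $\sin(\pi m_2x_2)\sin(\pi m_3x_3)$ and $\cos(\pi m_2x_2)\cos(\pi m_3x_3)$, respectively. Pairs of modes of the two chambers are labelled by triples $j=(m,p,r)$ in the disjoint union $\cJ$ of
\[
\cJ^{\rm TE}=(\N_0^2\setminus\{0\})\times\N\times\N
\qquad\text{and}\qquad
\cJ^{\rm TM}=\N^2\times\N_0\times\N_0 .
\]
The \emph{size} and the \emph{detuning} of $j$ are
\begin{equation}\label{eq:detuning}
N_j=|m|+p+r,\qquad
\Delta_j=\nu_2\Bigl(|m|^2+\frac{p^2}{L_1^2}\Bigr)-\nu_1\Bigl(|m|^2+\frac{r^2}{L_2^2}\Bigr).
\end{equation}
We call $j$ \emph{resonant} if $\Delta_j=0$. In this case let $\kappa=\pi p/L_1$ on $Q_1$ and $\kappa=\pi r/L_2$ on $Q_2$, and define
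\begin{equation}\label{eq:Phi}
\vPhi_j=\begin{cases}
\mu\kappa^{-1}\sin\bigl(\kappa(x_1-\zeta)\bigr)\,\nabla\psi_m\times\ve, & j\in\cJ^{\rm TE},\\[2pt]
\epsilon^{-1}\curl\bigl(\cos\bigl(\kappa(x_1-\zeta)\bigr)\,\ve\times\nabla\phi_m\bigr), & j\in\cJ^{\rm TM}.
\end{cases}
\end{equation}

\begin{thm}\label{thm:unitary}
The space $\cH_{\rm u}$ is the closed span of the fields $(\vPhi_j,0)$ and $(0,\mu^{-1}\curl\vPhi_j)$ with resonant $j$. Hence the solution with initial value $(\vE_0,\vH_0)\in\cH$ tends to $0$ if and only if
\begin{equation}\label{eq:moments}
\int_Q\epsilon\,\vE_0\cdot\vPhi_j=\int_Q\vH_0\cdot\curl\vPhi_j=0\qquad\text{for all resonant } j .
\end{equation}
If $\nu_1=\nu_2$, then $j$ is resonant exactly when $pL_2=rL_1$. If $\nu_1\neq\nu_2$, then $\cH_{\rm u}=\{0\}$ for all but countably many $\zeta$.
\end{thm}

For $\nu_1=\nu_2$ and irrational $\zeta$, only $p=r=0$ remains, and \eqref{eq:moments} reduces to the two moment conditions of \cite[Thm.~5.2]{DNS}.

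The decay of classical solutions is measured by
\[
\varrho(t)=\bigl\|e^{tM_{\rm s}}M_{\rm s}^{-1}\bigr\|.
\]
This is the best constant in the inequality $\|e^{tM}\vU\|\le\varrho(t)\|M\vU\|$ for $\vU\in D(M)\cap\cH_{\rm s}$, so that the energy decays like $\varrho(t)^2$. We set
\begin{equation}\label{eq:d}
d_j=\frac{\min(p,r)^2}{\max(p,r)^4}\,\Delta_j^2\quad(j\in\cJ^{\rm TE}),\qquad
d_j=\frac{\Delta_j^2}{N_j^2}\quad(j\in\cJ^{\rm TM}),
\end{equation}
and
\[
\Omega(t)=t^{-1/2}+\sup_{j\in\cJ,\ \Delta_j\ne0}\frac{e^{-td_j}}{N_j}.
\]

\begin{thm}\label{thm:main}
For all $\epsilon_i,\mu_i,\sigma>0$ and $\zeta\in(-1,1)$ there are $c,C>0$ such that
\[
c\,\Omega(Ct)\le\varrho(t)\le C\,\Omega(ct),\qquad t\ge1 .
\]
\end{thm}

Thus the rate depends only on $\nu_1/\nu_2$ and $\zeta$, and the decay is never exponential. The next two theorems evaluate it.

\begin{thm}\label{thm:nonrefr}
Let $\nu_1=\nu_2$. Then, for $t\ge1$,
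\begin{equation}\label{eq:nonrefr}
\varrho(t)\asymp\sup\Bigl\{\frac{1}{n\,(1+t^{1/2}|n\zeta-l|)}\ :\ n\in\N,\ l\in\Z,\ n\zeta\ne l\Bigr\}.
\end{equation}
For $\tau\ge2$, we have $\varrho(t)=O(t^{-1/\tau})$ if and only if $|n\zeta-l|\gtrsim n^{-\tau/2}$ whenever $n\zeta\neq l$. In particular, $\varrho(t)\asymp t^{-1/2}$ if and only if $\zeta$ is rational or badly approximable.
\end{thm}

\begin{thm}\label{thm:refr}
Let $\nu_1\neq\nu_2$.
\begin{enumerate}[label=\normalfont(\alph*)]
\item For every $\zeta$ we have $\varrho(t)\gtrsim t^{-1/4}$ for $t\ge1$. If $\zeta$ and $\nu_1/\nu_2$ are rational, then $\varrho(t)\asymp t^{-1/4}$.
\item Fix the two media. For almost every $\zeta$ we have $\cH_{\rm s}=\cH$,
\[
\varrho(t)\lesssim t^{-1/6}\log t\quad\text{for } t\ge2,\qquad
\limsup_{t\to\infty}\,t^{1/6+\eta}\varrho(t)=\infty\quad\text{for all }\eta>0 .
\]
\item For almost every pair $(\nu_1/\nu_2,\zeta)$ we have $\varrho(t)=t^{-1/6+o(1)}$ as $t\to\infty$.
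\end{enumerate}
\end{thm}

Refraction thus removes the undamped modes for almost all positions, but it slows down the decay. The lower bounds in Theorem~\ref{thm:refr} come from TE waves that graze the sheet in the faster medium, that is, waves near the critical angle of total reflection. We do not decide whether the conclusion of (c) holds for \emph{every} ratio $\nu_1/\nu_2\ne1$ and almost every $\zeta$, and we do not claim that the logarithm in (b) is optimal.

\section{Eigenmodes of the two chambers}\label{sec:modes}

\subsection*{TE and TM blocks}
Let $k=\pi|m|$. With $u,v,w\in L^2(-1,1)$ we consider the fields
\begin{align*}
&\text{TE, } m\in\N_0^2\setminus\{0\}: & \vg&=k^{-1}\nabla\psi_m\times\ve, & \vE&=u\,\vg, & \vH&=v\,\ve\times\vg+w\,\psi_m\ve,\\
&\text{TM, } m\in\N^2: & \vg&=k^{-1}\nabla\phi_m, & \vE&=u\,\vg+w\,\phi_m\ve, & \vH&=v\,\ve\times\vg .
\end{align*}
For a fixed type and a fixed $m$, these fields form a \emph{block}. The $\vg$ form an orthonormal basis of $L^2(G)^2$, and the $\phi_m$ and the $\psi_m$ form orthonormal bases of $L^2(G)$. Hence the weighted space $L^2(Q)^6$ is the orthogonal sum of all blocks and of the fields $(0,w(x_1)\ve)$. Elements of $\cH$ have no component of the last kind, since $\mu\vH$ is orthogonal to all gradients.

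On a block, the differential expression of $M$ acts in each chamber as
\begin{equation}\label{eq:A}
\cA(u,v,w)=\begin{cases}
\bigl(\epsilon^{-1}(kw-v'),\ -\mu^{-1}u',\ -\mu^{-1}ku\bigr) &\text{(TE)},\\
\bigl(-\epsilon^{-1}v',\ \mu^{-1}(kw-u'),\ -\epsilon^{-1}kv\bigr) &\text{(TM)}.
\end{cases}
\end{equation}
In $Q_i$ we use the distance $y\in(0,L_i)$ from the end wall as coordinate. In $Q_2$ we also change the sign of $v$, and in the TM case that of $w$. This leaves \eqref{eq:A} unchanged. A block field then becomes a pair $\vU=(\vU_1,\vU_2)$ with $\vU_i=(u_i,v_i,w_i)\in L^2(0,L_i)^3$. The inner product $\langle\cdot,\cdot\rangle$ carries the weight $\epsilon_i$ on electric and $\mu_i$ on magnetic components. We call $\vU$ \emph{admissible} if $u_i,v_i\in H^1(0,L_i)$ and, for some $z\in\mathbb{C}$,
\begin{equation}\label{eq:coupling}
u_i(0)=0,\qquad u_1(L_1)=u_2(L_2)=z,\qquad v_1(L_1)+v_2(L_2)=\sigma z .
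\end{equation}

\begin{lem}\label{lem:blocks}
Every block component $\vU$ of an element of $D(M)$ is admissible, and the corresponding component of its image under $M$ is $\cA\vU$. Conversely, if $\vU\neq0$ is admissible and $\cA\vU=\ii\lambda\vU$ with $\lambda\in\mathbb{C}\setminus\{0\}$, then $\vU$ is an eigenvector of $M$.
\end{lem}
\begin{proof}
Test $\curl\vE$ with $\chi(x_1)\ve\times\vg$ and $\chi(x_1)\psi_m\ve$, where $\chi\in C^\infty[-1,1]$. As $\vE\in\vH_0(\curl,Q)$, there are no boundary terms. We obtain $u\in H^1_0(-1,1)$ and the magnetic components of \eqref{eq:A}. Next, test the piecewise curl of $\vH$ with $\chi\vg$ and $\chi\phi_m\ve$, where $\chi\in C_c^\infty(-1,1)$. These fields have zero tangential trace on $\partial Q$. Green's formula in the two chambers shows that $v$ is piecewise $H^1$ and gives the electric components of \eqref{eq:A}. It also gives $\jmp{v}=-\sigma u(\zeta)$, which is the last condition in \eqref{eq:coupling}.

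In the converse, admissibility yields the curl, boundary and interface conditions of $D(M)$. The divergence conditions hold because $\ii\lambda\epsilon\vE$ is a piecewise curl and $\ii\lambda\mu\vH$ is the curl of a field in $\vH_0(\curl,Q)$.
\end{proof}

\subsection*{The admittance of a chamber}
We fix a block and a chamber and omit the index $i$. Let $\vU=(u,v,w)$ and $\vW=(\tilde u,\tilde v,\tilde w)$ have their first two components in $H^1$, with $u(0)=\tilde u(0)=0$. Integration by parts gives
\begin{equation}\label{eq:green}
\langle\cA\vU,\vW\rangle+\langle\vU,\cA\vW\rangle=-u(L)\overline{\tilde v(L)}-v(L)\overline{\tilde u(L)} .
\end{equation}
Let $A$ be the restriction of $\cA$ to the fields with $u\in H_0^1$ and $v\in H^1$. Expand $u$ in sines, $v$ in cosines, and $w$ in sines (TE) or cosines (TM). One sees that $A$ is skew-adjoint and that its nonzero spectrum consists of the simple eigenvalues $\pm\ii\omega_p$, where
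\[
\nu\omega_p^2=k^2+\kappa_p^2,\qquad\kappa_p=\pi p/L,\qquad p\in\N\ \text{(TE)},\quad p\in\N_0\ \text{(TM)}.
\]
Eigenvectors for $\ii\omega_p$ are
\begin{equation}\label{eq:eigvec}
\begin{aligned}
&\bigl(\sin\kappa_py,\ \tfrac{\ii\kappa_p}{\mu\omega_p}\cos\kappa_py,\ \tfrac{\ii k}{\mu\omega_p}\sin\kappa_py\bigr)&&\text{(TE)},\\
&\bigl(-\tfrac{\ii\kappa_p}{\epsilon\omega_p}\sin\kappa_py,\ \cos\kappa_py,\ \tfrac{\ii k}{\epsilon\omega_p}\cos\kappa_py\bigr)&&\text{(TM)},
\end{aligned}
\end{equation}
and their complex conjugates belong to $-\ii\omega_p$. Let $\vTh_p$ be the unit multiple of \eqref{eq:eigvec} whose second component has a positive value $b_p$ at $y=L$. The numbers $a_p=b_p^2$ are
\begin{equation}\label{eq:res}
a_p=\frac{\kappa_p^2}{\mu L\,(k^2+\kappa_p^2)}\quad\text{(TE)},\qquad
a_0=\frac1{2\mu L},\quad a_p=\frac1{\mu L}\ \ (p\ge1)\quad\text{(TM)}.
\end{equation}

For $\ii\lambda\notin\operatorname{spec}(A)$, let $\vga(\lambda)$ be the solution of $\cA\vga=\ii\lambda\vga$ whose first component is $0$ at $y=0$ and $1$ at $y=L$. This component equals $\sin(qy)/\sin(qL)$, where $q^2=\nu\lambda^2-k^2$. The second component has the value $\ii Y(\lambda)$ at $y=L$, with the \emph{admittance}
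\[
Y(\lambda)=\frac{q\cot(qL)}{\mu\lambda}\quad\text{(TE)},\qquad
Y(\lambda)=\frac{\epsilon\lambda\cot(qL)}{q}\quad\text{(TM)}.
\]
The partial fraction expansion of the cotangent yields
\begin{equation}\label{eq:pf}
Y(\lambda)=\frac{a_*}{\lambda}+\sum_p a_p\Bigl(\frac1{\lambda-\omega_p}+\frac1{\lambda+\omega_p}\Bigr),
\end{equation}
where $a_*=\mu^{-1}k\coth(kL)$ for TE and $a_*=0$ for TM. Applying \eqref{eq:green} to $\vga(\beta')$ and $\vga(\beta)$ with real $\beta'\to\beta$, we obtain
\begin{equation}\label{eq:gamma}
\|\vga(\beta)\|^2=-Y'(\beta).
\end{equation}

The next lemma controls everything except the nearest pole, uniformly in $k$. We put $K=1$ for TE blocks and $K=\beta$ for TM blocks.

\begin{lem}\label{lem:pole}
Let $C_0>0$, $\beta\ge1$ and $k\le C_0\beta$. Choose $p_0$ to minimize $|\beta^2-\omega_p^2|$, and set $Y^\circ(\lambda)=Y(\lambda)-a_{p_0}/(\lambda-\omega_{p_0})$. Then $\omega_{p_0}\asymp k+p_0\asymp\beta$, and
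\[
\operatorname{dist}\bigl(\ii\beta,\operatorname{spec}(A)\setminus\{\ii\omega_{p_0}\}\bigr)\gtrsim\beta^{-1},\qquad
|Y^\circ(\beta)|+|(Y^\circ)'(\beta)|^{1/2}\lesssim K .
\]
The constants may depend on $C_0$.
\end{lem}
\begin{proof}
Write $x=\nu\beta^2-k^2$, and let $a,\omega,\kappa$ be the quantities with index $p_0$. If $x\ge\kappa_1^2$, then $\kappa^2\asymp x$. Otherwise $p_0\le1$ and $\beta\asymp k$. In both cases $\omega\asymp k+p_0\asymp\beta$.

For $p\ne p_0$ we have $|x-\kappa_p^2|\ge\frac12|\kappa_p^2-\kappa^2|$, and so
\[
|\beta-\omega_p|=\frac{|x-\kappa_p^2|}{\nu(\beta+\omega_p)}\gtrsim|p-p_0|\,\frac{p+p_0}{k+p+p_0}\gtrsim\frac1\beta .
\]
This proves the distance estimate. By \eqref{eq:res}, $b_p(k+p+p_0)\lesssim K(p+p_0)$. Therefore
\[
\sum_{p\ne p_0}\frac{a_p}{(\beta-\omega_p)^2}\lesssim K^2\sum_{p\neq p_0}\frac1{(p-p_0)^2}\lesssim K^2 .
\]
The poles $0$ and $-\omega_p$ contribute $O(1)$ to the derivative of \eqref{eq:pf}, because $a_*\lesssim\beta$, $a_p\lesssim1$ and $\omega_p\gtrsim p$. Thus $|(Y^\circ)'(\beta)|\lesssim K^2$.

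To estimate $Y^\circ(\beta)$ itself, we use
\[
\frac{\cot(L\sqrt x)}{\sqrt x}=\frac{2\mu a}{x-\kappa^2}+O(1)\quad\text{(TM)},\qquad
\sqrt x\cot(L\sqrt x)=\frac{2\kappa^2}{L(x-\kappa^2)}+O(1+|x|^{1/2})\quad\text{(TE)}.
\]
For large $x$, these formulas follow from $\cot(Lq)=(L(q-\kappa))^{-1}+O(1)$. For $x\le-1$ they follow from the boundedness of $\coth$, and on the remaining compact range from continuity. Since $x-\kappa^2=\nu(\beta^2-\omega^2)$ and $|x|\lesssim\beta^2$, we obtain
\[
Y^\circ(\beta)=\frac{a}{\beta+\omega}+O(\beta)\quad\text{(TM)},\qquad
Y^\circ(\beta)=\frac a{\beta+\omega}-\frac{2a}\beta+O(1)\quad\text{(TE)}.\qedhere
\]
\end{proof}

\subsection*{The unobserved modes}
We restore the index of the chamber and write $\omega_{i,p}$, $\vTh_{i,p}$, and so on. For $j=(m,p,r)\in\cJ$ we have
\begin{equation}\label{eq:delta}
\omega_{1,p}^2-\omega_{2,r}^2=\frac{\pi^2\Delta_j}{\nu_1\nu_2},\qquad\text{and hence}\qquad
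\delta_j:=|\omega_{1,p}-\omega_{2,r}|\asymp\frac{|\Delta_j|}{N_j}.
\end{equation}
Let $a_+$ and $a_-$ be the larger and the smaller of the numbers $a_{1,p}$ and $a_{2,r}$. By \eqref{eq:d} and \eqref{eq:res},
\begin{equation}\label{eq:dcomp}
d_j\asymp\frac{a_-\delta_j^2}{a_+^2}\quad\text{and}\quad N_j^{-2}\lesssim a_\pm\lesssim1,\qquad\text{provided that }\omega_{1,p}\asymp\omega_{2,r}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:unitary}]
Let $\vU$ be a nonzero block component of an eigenvector of $M$ with eigenvalue $\ii\beta$, where $\beta>0$. Since $\vE_\parallel=0$, we have $z=0$, so that $\vU_i\in\ker(\ii\beta-A_i)$. All $b_{i,p}$ are nonzero. The condition $v_1(L_1)+v_2(L_2)=0$ therefore forces both $\vU_i$ to be nonzero. Hence $\beta=\omega_{1,p}=\omega_{2,r}$ for some resonant $j$, and $\vU$ is a multiple of
\begin{equation}\label{eq:Xi}
\bm{\Xi}_j=(b_{2,r}\vTh_{1,p},\,-b_{1,p}\vTh_{2,r}).
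\end{equation}
Conversely, $\bm{\Xi}_j$ is an eigenvector of $M$ by Lemma~\ref{lem:blocks}. In the original coordinates, its component $v$ is a multiple of $\cos(\kappa(x_1-\zeta))$. It then follows from \eqref{eq:eigvec} that $\bm{\Xi}_j$ is a multiple of $(\beta\vPhi_j,\ii\mu^{-1}\curl\vPhi_j)$. Complex conjugation gives the eigenvectors for $-\ii\beta$. This proves the description of $\cH_{\rm u}$ and the criterion \eqref{eq:moments}.

The assertion for $\nu_1=\nu_2$ is immediate from \eqref{eq:detuning}. If $\nu_1\ne\nu_2$, no triple with $p=r=0$ is resonant. For every other triple, $\Delta_j$ is strictly decreasing in $\zeta$ and thus has at most one zero.
\end{proof}

\section{Decay rates}\label{sec:decay}

\subsection*{The resolvent estimate}
We bound a field by the right-hand side and the trace $z$, and then remove $z$ by the dissipation identity. This is the principle of the Hautus test in \cite{CPSST}.

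\begin{prop}\label{prop:res}
For $R\ge1$ and $|\beta|\le R$ we have
\[
\|(\ii\beta-M_{\rm s})^{-1}\|\lesssim R^2+\max\{d_j^{-1}:\Delta_j\ne0,\ N_j\le CR\},
\]
where the maximum over the empty set is $0$.
\end{prop}
\begin{proof}
The resolvent is continuous on $\ii\R$, and $M_{\rm s}$ commutes with complex conjugation. We may thus assume that $\beta\ge1$ and that $\beta$ is none of the countably many numbers $\omega_{i,p}$. Let $\vU$ be a block component of an element of $D(M_{\rm s})$, and put $\vF=(\ii\beta-\cA)\vU$. It suffices to bound $\|\vU\|$ by $\|\vF\|$, uniformly over the blocks. From \eqref{eq:green} and \eqref{eq:coupling} we get
\begin{equation}\label{eq:diss}
\sigma|z|^2=\Re\langle\vF,\vU\rangle\le\|\vF\|\|\vU\| .
\end{equation}

1) Let $k>C_0\beta$, where $C_0$ is large. Split $\vU=\vU_E+\vU_H$ into its electric and magnetic parts. By \eqref{eq:green}, the number
\[
\langle\cA\vU,\vU_E-\vU_H\rangle=-2\Re\langle\cA\vU_E,\vU_H\rangle-\sigma|z|^2
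\]
is real. Taking the imaginary part of $\langle\vF,\vU_E-\vU_H\rangle$, we find $\beta\,\bigl|\|\vU_E\|^2-\|\vU_H\|^2\bigr|\le\|\vF\|\|\vU\|$. The third component of \eqref{eq:A} shows that $k\|\vU_E\|$ (TE) or $k\|\vU_H\|$ (TM) is $O(\beta\|\vU\|+\|\vF\|)$. Hence
\[
\|\vU\|^2\lesssim C_0^{-2}(\|\vU\|+\|\vF\|)^2+\|\vF\|\|\vU\|.
\]
For sufficiently large $C_0$, this gives $\|\vU\|\lesssim\|\vF\|$.

2) Let $k\le C_0\beta$. Lemma~\ref{lem:pole} selects an index in each chamber, and thus a triple $j$ with $N_j\asymp\beta$. We denote the selected quantities by $\omega_i,b_i,\vTh_i$, and put $\xi_i=\langle\vU_i,\vTh_i\rangle$ and $f_i=\langle\vF_i,\vTh_i\rangle$. Applying \eqref{eq:green} with $\vW=\vTh_i$ and with $\vW=\vga_i(\beta)$ gives
\begin{equation}\label{eq:coef}
\ii(\beta-\omega_i)\xi_i=f_i-b_iz,\qquad v_i(L_i)=\ii Y_i(\beta)z+\langle\vF_i,\vga_i(\beta)\rangle .
\end{equation}
The first identity, used for $\vga_i(\beta)$ in place of $\vU_i$, shows that
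\[
\vga_i(\beta)=\frac{\ii b_i}{\beta-\omega_i}\,\vTh_i+\vga_i^\circ,\qquad\vga_i^\circ\perp\vTh_i .
\]
By \eqref{eq:gamma} and Lemma~\ref{lem:pole}, $\|\vga_i^\circ\|^2=-(Y_i^\circ)'(\beta)\lesssim K^2$. Since $\vU_i=(\ii\beta-A_i)^{-1}\vF_i+z\vga_i(\beta)$, the distance estimate of that lemma yields
\begin{equation}\label{eq:rest}
\|\vU_i-\xi_i\vTh_i\|\lesssim\beta\|\vF\|+K|z| .
\end{equation}
Moreover, \eqref{eq:coef} implies $v_i(L_i)=b_i\xi_i+\ii Y_i^\circ(\beta)z+\langle\vF_i,\vga_i^\circ\rangle$. The coupling condition \eqref{eq:coupling} now gives
\begin{equation}\label{eq:sum}
|b_1\xi_1+b_2\xi_2|\lesssim K(\|\vF\|+|z|).
\end{equation}
Observe that $K/b_i\lesssim\beta$ for both types of blocks.

3) If $j$ is resonant, then $\vU\perp\bm{\Xi}_j$, that is, $b_2\xi_1=b_1\xi_2$. So \eqref{eq:sum} gives $|\xi_1|+|\xi_2|\lesssim\beta(\|\vF\|+|z|)$. Together with \eqref{eq:rest}, \eqref{eq:diss} and Young's inequality, this yields $\|\vU\|\lesssim\beta^2\|\vF\|$.

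If $j$ is not resonant, then $|\beta-\omega_i|\ge\delta_j/2$ for at least one $i$. We estimate this $\xi_i$ by \eqref{eq:coef} and the other coefficient by \eqref{eq:sum}. With $b_\pm=a_\pm^{1/2}$ and \eqref{eq:dcomp} we obtain
\begin{align*}
|\xi_1|+|\xi_2|&\lesssim\frac{b_+}{b_-\delta_j}\bigl(\|\vF\|+b_+|z|\bigr)+\beta(\|\vF\|+|z|)\\
&\lesssim\beta\bigl(1+d_j^{-1/2}\bigr)\|\vF\|+\bigl(\beta+d_j^{-1/2}\bigr)|z| .
\end{align*}
As before, we conclude that $\|\vU\|\lesssim(\beta^2+d_j^{-1})\|\vF\|$.
\end{proof}

\subsection*{Weakly damped eigenvalues}
Fix a block and let $Y=Y_1+Y_2$. If $Y(\lambda)=-\ii\sigma$ and $\lambda\ne0$, then $(\vga_1(\lambda),\vga_2(\lambda))$ is admissible with $z=1$. By Lemma~\ref{lem:blocks}, it is an eigenvector of $M$ with eigenvalue $\ii\lambda$. We have $\Re(\ii\lambda)<0$ by \eqref{eq:green}, so this eigenvector lies in $\cH_{\rm s}$.

\begin{lem}\label{lem:rouche}
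Let $\beta_0\ge\delta_0>0$. Suppose that $Y(\beta_0)=0$, that all poles of $Y$ have distance at least $\delta_0$ from $\beta_0$, and that $\Lambda=-Y'(\beta_0)$ satisfies $\Lambda\delta_0\ge20\sigma$. Then $\varrho(t)\ge(2\beta_0)^{-1}e^{-2\sigma t/\Lambda}$ for all $t\geq 0$.
\end{lem}
\begin{proof}
By \eqref{eq:pf}, $-Y'(\lambda)$ is a sum of terms $a/(\lambda-\omega)^2$ with $a>0$ and real $\omega$. For $|\lambda-\beta_0|\le\delta_0/10$, each term differs from its value at $\beta_0$ by less than a quarter of that value. Hence $|Y(\lambda)+\Lambda(\lambda-\beta_0)|\le\Lambda|\lambda-\beta_0|/4$ on this disc. On the circle $|\lambda-\beta_0|=2\sigma/\Lambda$, the functions $Y+\ii\sigma$ and $\ii\sigma-\Lambda(\lambda-\beta_0)$ thus differ by at most $\sigma/2$, while the latter has modulus at least $\sigma$. By Rouch\'e's theorem, $Y+\ii\sigma$ has a zero $\lambda$ inside the circle. The corresponding eigenvector shows that $\varrho(t)\ge|e^{\ii\lambda t}|/|\lambda|$.
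\end{proof}

\begin{prop}\label{prop:lower}
For $t\ge1$ we have $\varrho(t)\gtrsim t^{-1/2}$. There is $c_0>0$ such that $\varrho(t)\gtrsim N_j^{-1}e^{-Ctd_j}$ whenever $0<d_j\le c_0N_j^{-2}$.
\end{prop}
\begin{proof}
1) Suppose that, in a TM block, $Y$ has two positive poles $\omega$ and $\omega+\delta$, where $\delta>0$ is small. Between consecutive poles, $Y$ decreases from $+\infty$ to $-\infty$. It therefore has a zero $\beta_0\in(\omega,\omega+\delta)$. The distance $\delta_0$ from $\beta_0$ to the nearest pole is at most $\delta$, and $\Lambda\gtrsim\delta_0^{-2}$ by \eqref{eq:res}. Lemma~\ref{lem:rouche} applies and gives $\varrho(t)\gtrsim\omega^{-1}e^{-Ct\delta^2}$.

For the poles $\omega_{1,0}$ and $\omega_{1,1}$ we have $\delta\asymp1/k$. Choosing $k$ comparable to a large multiple of $t^{1/2}$ proves the first claim. The poles $\omega_{1,p}$ and $\omega_{2,r}$ give the second claim for $j\in\cJ^{\rm TM}$, since $\delta_j^2\asymp d_j$.

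2) Let $j\in\cJ^{\rm TE}$ and $\delta=\delta_j$. From $d_j\le c_0N_j^{-2}$ we get $|\Delta_j|\le c_0^{1/2}N_j$, and so $\delta\lesssim c_0^{1/2}$. For small $c_0$, the size $N_j$ is large and both frequencies are comparable to it. Then \eqref{eq:dcomp} yields $\delta\lesssim c_0^{1/2}a_+$. Denote the two poles by $\omega_\pm$, with residues $a_\pm$. We assume $\omega_-<\omega_+$, the other case being symmetric. Set
\[
h=\frac{2a_-\delta}{a_++2a_-},\qquad\text{so that}\qquad h\le\tfrac23\delta,\qquad h\le\frac{2a_-\delta}{a_+}\lesssim c_0^{1/2}a_- .
\]
The other poles of the chamber to which $\omega_\pm$ belongs have distance $\gtrsim a_\pm^{1/2}\gtrsim a_\pm$ from $\omega_\pm$. Hence, for small $c_0$ and $\beta\in(\omega_-,\omega_-+h]$, Lemma~\ref{lem:pole} selects the poles $\omega_\pm$, and
\[
Y(\beta)=\frac{a_-}{\beta-\omega_-}+\frac{a_+}{\beta-\omega_+}+O(1).
\]
At $\beta=\omega_-+h$ this equals $-a_+/(2(\delta-h))+O(1)$, which is negative because $a_+/\delta\gtrsim c_0^{-1/2}$. Thus $Y$ has a zero $\beta_0=\omega_-+x$ with $0<x<h$. All poles have distance at least $\delta_0=x/2$ from $\beta_0$, and $\Lambda\ge a_-/x^2$. Consequently,
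\[
\Lambda\delta_0\ge\frac{a_-}{2h}\ge\frac{a_+}{4\delta}\ge20\sigma,\qquad
\Lambda\ge\frac{a_+^2}{4a_-\delta^2}\gtrsim\frac1{d_j}.
\]
Lemma~\ref{lem:rouche} finishes the proof.
\end{proof}

\subsection*{From the resolvent to the semigroup}
For normal semigroups, a sharper form of the next estimate is contained in \cite[Thm.~1.1]{RSS}. For functions $\Phi$ of positive increase, the estimate amounts to \cite[Thm.~3.2]{RSS}. Our proof combines a contour deformation, as in \cite{BD}, with Plancherel's theorem, as in \cite{BT}.

\begin{lem}\label{lem:semigroup}
Let $B$ generate a contraction semigroup on a Hilbert space and have no spectrum on $\ii\R$. Let $\Phi:[1,\infty)\to[1,\infty)$ be non-decreasing and unbounded, with $\|(\ii\beta-B)^{-1}\|\le\Phi(R)$ for $|\beta|\le R$. Then there is a constant $C$, depending only on $\Phi(1)$, such that
\[
\|e^{tB}B^{-1}\|\le C\,W(t),\qquad W(t):=\sup_{R\ge1}\frac1R\exp\Bigl(-\frac{t}{4\Phi(R)}\Bigr),\qquad t\ge2\Phi(1).
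\]
\end{lem}
\begin{proof}
Put $\Phi_n=\Phi(2^n)$ and $\mathcal{R}(s)=(s-B)^{-1}$. Let $J$ be the largest index with $\Phi_J\le t$. The Neumann series and contractivity give
\begin{equation}\label{eq:neumann}
\|\mathcal{R}(s)\|\le2\Phi_n\qquad\text{for }|\Im s|\le2^n,\quad\Re s\ge-(2\Phi_n)^{-1}.
\end{equation}
For unit vectors $x,y$, let $f(s)=\langle\mathcal{R}(s)^2x,y\rangle$. By Plancherel's theorem, $\int_\R\|\mathcal{R}(\alpha+\ii\beta)x\|^2\dd\beta\le\pi/\alpha$ for $\alpha>0$, and the same holds for $\mathcal{R}^*$ and $y$. Hence $\int|f|\le\pi t$ on the line $\Re s=1/t$. By the resolvent identity and \eqref{eq:neumann}, passing from $\Re s=(2\Phi_n)^{-1}$ to $\Re s=-(2\Phi_n)^{-1}$ increases $\|\mathcal{R}(s)x\|$ and $\|\mathcal{R}(s)^*y\|$ at most threefold, as long as $|\Im s|\le2^n$. Therefore $\int|f|\le18\pi\Phi_n$ on this part of the second line.

Let $\Gamma$ be the upward path made of the following vertical pieces, joined by horizontal segments:
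\begin{itemize}
\item $\Re s=-(2\Phi_0)^{-1}$ for $|\Im s|\le1$;
\item $\Re s=-(2\Phi_n)^{-1}$ for $2^{n-1}\le|\Im s|\le2^n$, where $1\le n\le J$;
\item $\Re s=1/t$ for $|\Im s|\ge2^J$.
\end{itemize}
The function
\[
\int_0^t\tau e^{\tau B}\dd\tau=(t-B^{-1})e^{tB}B^{-1}+B^{-2}
\]
has the Laplace transform $\mathcal{R}(s)^2/s$. We invert the transform on $\Re s=1/t$ and move the line to $\Gamma$. The residue at $0$ is $B^{-2}$, so that
\[
\bigl\langle(t-B^{-1})e^{tB}B^{-1}x,y\bigr\rangle=\frac1{2\pi\ii}\int_\Gamma e^{st}f(s)\,\frac{\mathrm{d}s}{s}.
\]
The vertical pieces with index $n\leq J$ contribute $O(t\,2^{-n}e^{-t/(2\Phi_n)})$. The same bound holds for the horizontal segments that join them to the piece with index $n-1$. Indeed, on these segments $|f|\le4t^2$ by \eqref{eq:neumann}, and $\int|e^{st}|\le t^{-1}e^{-t/(2\Phi_n)}$. In the same way, the half-lines and the last two segments contribute $O(t\,2^{-J})$. Since $\|B^{-1}\|\le t/2$, we arrive at
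\[
\|e^{tB}B^{-1}\|\lesssim2^{-J}+\sum_{n=0}^J2^{-n}e^{-t/(2\Phi_n)}.
\]
We have $2^{-J}\le2e^{1/4}W(t)$ because $\Phi_{J+1}>t$. In the sum, collect the indices with $l\le t/\Phi_n<l+1$, for $l\in\N$. The smallest of them satisfies $2^{-n}\le e^{(l+1)/4}W(t)$, so that the group contributes at most $2e^{(1-l)/4}W(t)$. Summation over $l$ proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:semigroup} to $M_{\rm s}$, with $\Phi$ given by Proposition~\ref{prop:res}. For each $R$, either $\Phi(R)\lesssim R^2$, or $\Phi(R)\lesssim1/d_j$ for some non-resonant $j$ with $N_j\lesssim R$. Accordingly, $R^{-1}e^{-t/(4\Phi(R))}$ is $O(t^{-1/2})$ or $O(N_j^{-1}e^{-ctd_j})$. This gives the upper bound for large $t$, and it is trivial for bounded $t$. The lower bound follows from Proposition~\ref{prop:lower}, since $N_j^{-1}e^{-td_j}\lesssim t^{-1/2}$ whenever $d_j>c_0N_j^{-2}$.
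\end{proof}

\section{Small values of the detuning}\label{sec:arith}

\subsection*{The non-refracting case}
\begin{proof}[Proof of Theorem~\ref{thm:nonrefr}]
Let $\Omega_0(t)$ be the supremum in \eqref{eq:nonrefr}. Clearly $\Omega_0(t)\gtrsim t^{-1/2}$ and $\Omega_0(ct)\asymp\Omega_0(t)$. By Theorem~\ref{thm:main}, it suffices to show $\Omega\asymp\Omega_0$.

With $n=p+r$ and $l=p-r$ we have $|\Delta_j|\asymp n|n\zeta-l|$, independently of $m$. For non-resonant $j\in\cJ^{\rm TM}$,
\[
N_j^{-1}\exp(-t\Delta_j^2/N_j^2)\lesssim\bigl(n+t^{1/2}|\Delta_j|\bigr)^{-1},
\]
and the two sides are comparable if we choose $|m|\asymp n+t^{1/2}|\Delta_j|$. Every pair $(n,l)$ with $|l|\le n$ arises in this way, possibly after doubling. The pairs with $|l|>n$ contribute $O(t^{-1/2})$ to $\Omega_0$. For $j\in\cJ^{\rm TE}$, either $p\asymp r$ and $d_j\gtrsim\Delta_j^2/N_j^2$, or $|\Delta_j|\gtrsim\max(p,r)^2$ and $d_j\gtrsim1$. So these triples add nothing, and \eqref{eq:nonrefr} follows.

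If $|n\zeta-l|\gtrsim n^{-\tau/2}$, then the denominator in \eqref{eq:nonrefr} is $\gtrsim n+t^{1/2}n^{1-\tau/2}\ge t^{1/\tau}$. Conversely, let $\varrho(t)=O(t^{-1/\tau})$ and $0<|n\zeta-l|\le1$. Taking $t=|n\zeta-l|^{-2}$ in \eqref{eq:nonrefr}, we get $|n\zeta-l|\gtrsim n^{-\tau/2}$.
\end{proof}

\subsection*{The refracting case}
The function $\Omega$ does not change when the chambers are interchanged, so we may assume $\nu_1>\nu_2$. Then
\begin{equation}\label{eq:form}
\frac{\Delta_j}{\nu_1-\nu_2}=\alpha_1p^2-\alpha_2r^2-|m|^2,\qquad
\alpha_1=\frac{\vartheta}{(1+\zeta)^2},\quad\alpha_2=\frac{\vartheta+1}{(1-\zeta)^2},\quad\vartheta=\frac{\nu_2}{\nu_1-\nu_2}.
\end{equation}
Either $p\asymp N_j$, or $|\Delta_j|\gtrsim N_j^2$. Hence \eqref{eq:d} implies
\begin{equation}\label{eq:drefr}
d_j\gtrsim\min\Bigl(1,\frac{(1+r)^2\Delta_j^2}{N_j^4}\Bigr)\quad\text{for } j\in\cJ,\qquad
d_j\asymp\frac{\Delta_j^2}{p^4}\quad\text{for } j\in\cJ^{\rm TE}\text{ with } r\le2 .
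\end{equation}
The generic lower bounds require small values of \eqref{eq:form} with $r=1$. We prove two lemmas of this kind. In both, $\eta\in(0,\frac12)$ is fixed and $R$ runs through the powers of $2$. We also fix an even function $0\le\chi\in C_c^\infty(-1,1)$ with $\int\chi=1$ and $\chi(0)>0$. The constants may depend on $\eta$, on $\chi$, and on the compact parameter interval $I$ under consideration.

In the first lemma, $\alpha_1$ and $\alpha_2$ both depend on $\zeta$. We restrict $|m|^2$ to primes and bound the second moment by a sieve. This is a familiar device in metric approximation with restricted numerators, see \cite[Ch.~6]{Har}.

\begin{lem}\label{lem:sieve}
Fix $\vartheta>0$. For almost every $\zeta$ there are infinitely many $R$ for which
\begin{equation}\label{eq:small}
\bigl|\alpha_1p^2-\alpha_2-|m|^2\bigr|\lesssim R^{-1+\eta}
\end{equation}
has a solution with $p\asymp R$ and $m\in\N^2$.
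\end{lem}
\begin{proof}
Let $I\subset(-1,1)$ be a compact interval, and choose $0\le W\in C_c^\infty(I)$ with $\int W=1$ and $W\le2/|I|$. Let $\mathcal{P}$ be the set of primes in $(R,2R]$. Put $\delta=R^{-1+\eta}$, $X_p(\zeta)=\alpha_1p^2-\alpha_2$, and
\[
S(\zeta)=\sum_{p\in\mathcal{P}}\ \sum_{\substack{n\text{ prime}\\ n\equiv1\ (4)}}\delta^{-1}\chi\Bigl(\frac{X_p(\zeta)-n}{\delta}\Bigr).
\]
Every $n$ in this sum is a sum of two positive squares. So \eqref{eq:small} is solvable wherever $S>0$.

1) On $I$ we have $X_p\asymp R^2$ and $X_p'\asymp-R^2$. The image of the measure $W\dd\zeta$ under $X_p$ has a probability density of the form $R^{-2}W_p(X/R^2)$, where the $W_p$ are uniformly smooth and supported in a fixed compact subset of $(0,\infty)$. The prime number theorem for the class $1$ modulo $4$ thus gives
\begin{equation}\label{eq:first}
\int SW\dd\zeta=(1+o(1))\frac{|\mathcal{P}|}{4\log R}.
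\end{equation}

2) Let $\theta=\eta/20$ and $Z=R^\theta$. Selberg's weights $(\lambda_d)_{d\le Z}$ satisfy $\lambda_1=1$, $|\lambda_d|\le1$ and $\sum_{d,d'}\lambda_d\lambda_{d'}/[d,d']\le1/\log Z$, see \cite[\S3.2]{MV}. Write $(\sum_{d\mid n}\lambda_d)^2=\sum_{\ell\mid n}\rho_\ell$, where $\ell\le Z^2$ and $\sum|\rho_\ell|\le Z^2$. This function is nonnegative and equals $1$ at the primes $n>Z$. With $e(x)=e^{2\pi\ii x}$ and $\hat\chi(\xi)=\int\chi(x)e(-x\xi)\dd x$, Poisson summation yields
\begin{equation}\label{eq:major}
0\le S\le\frac{|\mathcal{P}|}{\log Z}+\sum_{\ell\le Z^2}\frac{\rho_\ell}{\ell}\,T_\ell,\qquad
T_\ell=\sum_{h\ne0}\hat\chi\Bigl(\frac{\delta h}\ell\Bigr)\sum_{p\in\mathcal{P}}e\Bigl(\frac{hX_p}{\ell}\Bigr).
\end{equation}

We claim that $\int|T_\ell|^2W\lesssim R^{2-\eta/2}$. Up to an error $O(R^{-10})$, we may restrict the sum to $|h|\le H=R^{1-\eta+3\theta}$. Expanding the square, we obtain the phases
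\[
\ell^{-1}\bigl(\alpha_1(\zeta)(hp^2-h'p'^2)-\alpha_2(\zeta)(h-h')\bigr).
\]
Suppose that $|hp^2-h'p'^2|\ge R^{3\theta}(|h|+|h'|)$. Since $\alpha_1'\ne0$, the derivative of the phase is then comparable to $|hp^2-h'p'^2|/\ell\ge R^\theta$, and its higher derivatives are at most of the same order. By repeated integration by parts, these terms are negligible.

For the remaining quadruples, $h$ and $h'$ have the same sign and are comparable, and
\[
\bigl|p'/p-(h/h')^{1/2}\bigr|\lesssim R^{3\theta-2}.
\]
If $p=p'$, this forces $h=h'$, which leaves $O(HR)$ quadruples. The fractions $p'/p$ with $p\ne p'$ are distinct and spaced $\gtrsim R^{-2}$ apart. So each pair $(h,h')$ admits $O(R^{3\theta})$ of them. The total number is $O(HR+H^2R^{3\theta})=O(R^{2-\eta/2})$, and the claim follows.

3) The sum over $\ell$ in \eqref{eq:major} thus has norm $O(Z^2R^{1-\eta/4})=o(|\mathcal{P}|/\log R)$ in $L^2(W\dd\zeta)$. Hence $\int S^2W\le(1+o(1))(|\mathcal{P}|/\log Z)^2$. By \eqref{eq:first} and the Cauchy--Schwarz inequality, $\int_{\{S>0\}}W\ge\theta^2/16-o(1)$. Therefore $|I\cap\{S>0\}|\ge\theta^2|I|/40$ for all large $R$. It follows that the set of $\zeta$ with $S(\zeta)>0$ for infinitely many $R$ fills at least the proportion $\theta^2/40$ of every interval $I$. By Lebesgue's density theorem, it has full measure.
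\end{proof}

The second lemma follows the method of \cite{BBRR,Bou}. We avoid the Lindel\"of hypothesis by splitting off a small factor of $p$, a device familiar from \cite{MR}. The count in its proof is a shifted variant of \cite[Lem.~1]{FI}.

\begin{lem}\label{lem:mellin}
Fix $\alpha_2>0$. For almost every $\alpha_1>0$ and all sufficiently large $R$, inequality \eqref{eq:small} has a solution with $p\asymp R$ and $m\in\N^2$.
\end{lem}
\begin{proof}
Let $\alpha_1$ range over a compact interval $I\subset(0,\infty)$. Set $P=R^{\eta/2}$, $P'=R/P$ and $T=R^{3-\eta}$. Let $\mathfrak{m}$ be the sum of the unit masses at the points
\[
\log(|m|^2+\alpha_2)-2\log(p_1p_2),\qquad P<p_1\le2P,\quad P'<p_2\le2P',
\]
where $m\in\N^2$ satisfies $C^{-1}R\le|m|\le CR$ for a large $C=C(I)$. Write $\chi_T=T\chi(T\,\cdot)$. If $(\mathfrak{m}*\chi_T)(\log\alpha_1)>0$, then \eqref{eq:small} holds with $p=p_1p_2$. Gauss's lattice point estimate for annuli of area $\asymp R^2/P$ shows that $(\mathfrak{m}*\chi_P)(\log\alpha_1)\gtrsim R^3$ on $I$. By Chebyshev's inequality and Plancherel's theorem, the set of $\alpha_1\in I$ without a solution has measure
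\begin{equation}\label{eq:exc}
\lesssim R^{-6}\int_\R|S_1(s)|^2|S_2(s)|^2\,\bigl|\tilde\chi(s/T)-\tilde\chi(s/P)\bigr|^2\dd s .
\end{equation}
Here $\tilde\chi(s)=\int\chi(x)e^{-\ii sx}\dd x$, $S_1(s)=\sum_{p_1}p_1^{2\ii s}$ and $S_2(s)=\sum_{m,p_2}p_2^{2\ii s}(|m|^2+\alpha_2)^{-\ii s}$.

For $|s|\le P^{1/2}$, we use $|S_1S_2|\lesssim R^3$ and $|\tilde\chi(s/T)-\tilde\chi(s/P)|\lesssim|s|/P$. This range contributes $O(P^{-1/2})$ to \eqref{eq:exc}. The range $|s|>R^4$ is negligible by the decay of $\tilde\chi$. In between, we have $|S_1(s)|\lesssim P^{1-\theta}$ for some $\theta=\theta(\eta)>0$. This is van der Corput's derivative test \cite[Thms.~5.9 and 5.13]{Tit}, applied with an order $k\ge2$ for which $P^{-3/2}\le|s|P^{-k}\le P^{-1/2}$.

On any interval of length $T$, the integral of $|S_2|^2$ is $\lesssim T$ times the number of pairs of its frequencies at distance at most $1/T$. An integer $n\lesssim R^2$ has at most $R^{o(1)}$ representations as $|m|^2$. Up to such a factor, we therefore have to count the solutions of
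\[
\bigl|np_2'^2-n'p_2^2+\alpha_2(p_2'^2-p_2^2)\bigr|\lesssim R^2P'^2/T,\qquad n,n'\lesssim R^2 .
\]
Fix $p_2$ and $p_2'$, with greatest common divisor $g$. The integer $(np_2'^2-n'p_2^2)/g^2$ can take $O(1+R^2P'^2/(Tg^2))$ values. Each value determines $n$ modulo $(p_2/g)^2$, and so it is attained $O(R^2g^2/P'^2)$ times. Since $\sum_{p_2,p_2'}g^2\lesssim P'^3$, there are $O(R^2P'+R^4P'^2/T)$ solutions in total. Using the decay of $\tilde\chi$ again, we see that the middle range contributes at most
\[
R^{-6+o(1)}P^{2-2\theta}\bigl(TR^2P'+R^4P'^2\bigr)=R^{o(1)}\bigl(R^{-\eta}P^{1-2\theta}+P^{-2\theta}\bigr).
\]
Thus \eqref{eq:exc} is bounded by a negative power of $R$, and the Borel--Cantelli lemma concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:refr}]
(a) We use the following consequence of \cite[Thm.~2]{BZ}, which refines a result of \cite{BDV}. Let $f$ be a $C^2$ function on a compact interval $I$ with $f''\ne0$. Then there are $c,C>0$ such that for every large $R$ one can find integers $p,m_2,m_3$ with
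\[
cR<p\le R,\qquad m_2/p\in I,\qquad|f(m_2/p)-m_3/p|\le CR^{-2}.
\]
Take $f(x)=(\alpha_1-x^2)^{1/2}$ and $I\subset(0,\alpha_1^{1/2})$. Then $m\in\N^2$ and $|\alpha_1p^2-|m|^2|\lesssim1$. For at least one $r\in\{1,2\}$, the triple $j=(m,p,r)\in\cJ^{\rm TE}$ is not resonant. It has $N_j\asymp R$, and $d_j\lesssim R^{-4}$ by \eqref{eq:drefr}. Theorem~\ref{thm:main} with $R=t^{1/4}$ gives $\varrho(t)\gtrsim t^{-1/4}$.

If $\zeta$ and $\nu_1/\nu_2$ are rational, then so are $\alpha_1$ and $\alpha_2$. Hence $|\Delta_j|\gtrsim1$ and $d_j\gtrsim N_j^{-4}$ for all non-resonant $j$, and so $\varrho(t)\lesssim t^{-1/4}$.

(b) By the proof of Theorem~\ref{thm:unitary}, there are no resonant triples outside a countable set of $\zeta$, which we discard. Let $\zeta$ range over a compact interval, and let $R<N_j\le2R$ with $R$ large. The inequality
\[
|\Delta_j|\le\bigl((1+r)R\log^3R\bigr)^{-1}
\]
can only hold if $p\asymp R$. In that case $\partial_\zeta\Delta_j\asymp-R^2$, so it holds on a set of measure $O((1+r)^{-1}R^{-3}\log^{-3}R)$. Summing over the $O(R^3)$ pairs $(m,p)$ and over $r\le2R$, we get $O(\log^{-2}R)$. This is summable over the powers of $2$. By the Borel--Cantelli lemma and \eqref{eq:drefr}, almost every $\zeta$ satisfies $d_j\gtrsim(N_j\log(2N_j))^{-6}$ for all $j$. Put $N_*=t^{1/6}/\log t$, where $t\ge2$. For $N_j\le N_*$ we then have $td_j\gtrsim(N_*/N_j)^6$. Theorem~\ref{thm:main} therefore yields $\varrho(t)\lesssim1/N_*$, which is the upper bound.

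A solution of \eqref{eq:small} gives a triple $j=(m,p,1)\in\cJ^{\rm TE}$ with $N_j\asymp R$ and $0<d_j\lesssim R^{-6+2\eta}$. By Theorem~\ref{thm:main},
\begin{equation}\label{eq:low6}
\varrho(t)\gtrsim t^{-1/(6-2\eta)}\qquad\text{for } t\asymp R^{6-2\eta}.
\end{equation}
By Lemma~\ref{lem:sieve}, this occurs for infinitely many $R$, for almost every $\zeta$. Letting $\eta\to0$ along a sequence proves the lower bound.

(c) The map $(\vartheta,\zeta)\mapsto(\alpha_1,\alpha_2)$ in \eqref{eq:form} has a positive Jacobian determinant, so preimages of null sets are null. By Lemma~\ref{lem:mellin} and Fubini's theorem, for almost every $(\vartheta,\zeta)$ the estimate \eqref{eq:low6} holds for all large $R$, and hence for all large $t$. We let $\eta\to0$ along a sequence and combine this with the upper bound from (b).
\end{proof}

\end{document}
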